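\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Computing Growth Rates]{On computing growth rates from excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that finds the eventual growth rate function of an exponentially dense minor-closed class of matroids from a finite list of excluded minors for the class. This disproves a conjecture of Geelen and Nelson that the problem is undecidable. We also prove that the corresponding problem for linearly dense classes is undecidable.
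\end{abstract}

\maketitle

\section{Introduction}

A basic problem in extremal matroid theory is to find how many points a matroid of given rank in a minor-closed class can have. Such classes are often specified by their excluded minors, so it is natural to ask whether the answer can be obtained from these by a finite computation. For a set $\cO$ of matroids, let $\Ex(\cO)$ be the class of matroids with no minor isomorphic to a member of $\cO$. We write $\eps(M)$ for the number of points of $M$. The \textit{growth rate function} of $\Ex(\cO)$ is
\[
h_{\cO}(n)=\max\{\eps(M): M\in\Ex(\cO),\ r(M)\le n\}.
\]
The main result of this paper computes the eventual form of $h_\cO$ whenever $\cO$ is finite and $h_\cO$ grows exponentially. Matroid terminology that is not defined here can be found in \cite{book}.

Suppose that $\Ex(\cO)$ omits some simple rank-two matroid. By the Growth Rate Theorem of Geelen, Kabell, Kung, and Whittle \cite{GK,GKW}, either $h_\cO(n)=O(n)$; or $h_\cO(n)=\Theta(n^2)$; or there is a prime power $q$ such that $h_\cO(n)=\Theta(q^n)$ and $\Ex(\cO)$ contains every $GF(q)$-representable matroid. The class is accordingly called \textit{linearly}, \textit{quadratically}, or \textit{base-$q$ exponentially dense}. In the last case, Geelen and Nelson \cite{GN} proved that there are non-negative integers $k$ and $d$ such that
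\begin{equation}\label{formula}
h_\cO(n)=\frac{q^{n+k}-1}{q-1}-qd\quad\text{for all sufficiently large $n$.}
\end{equation}
They also showed \cite[Theorem 1.3]{GN} that $k$ and $d$ can be computed when $\cO$ is a finite set of simple matroids and $\Ex(\cO)$ omits the truncation of some $GF(q)$-representable matroid. They expected that the condition on truncations could not be removed. Specifically, they conjectured \cite[Conjecture 1.4]{GN} that, for finite sets $\cO$ with $\Ex(\cO)$ base-$q$ exponentially dense, it is undecidable whether $h_\cO(n)$ is eventually equal to $(q^{n+k}-1)/(q-1)$ for some $k$, that is, whether $d=0$.

In Section \ref{prelim}, we collect the results that we need from the literature and describe projections of projective geometries by functions on subspaces. Section \ref{main} proves the first of the following theorems, which shows that the conjecture is false. The second, proved in Section \ref{linear}, shows that undecidability does occur for linearly dense classes.

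\begin{theorem}\label{exp}
There is an algorithm that, given a finite set $\cO$ of matroids such that $\Ex(\cO)$ is exponentially dense, finds the integers $q$, $k$, and $d$ for which \eqref{formula} holds.
\end{theorem}

\begin{theorem}\label{lin}
There is no algorithm that, given a finite set $\cO$ of simple matroids and an integer $b$ such that $h_\cO(n)\le 3n+b$ for all $n\ge5$, decides whether $h_\cO(n)=3n+b$ for all sufficiently large $n$.
\end{theorem}

The extremal matroids behind \eqref{formula} are projections of projective geometries. Although these can be very irregular, we show that each large one has an equally dense minor that is homogeneous outside a subspace of bounded dimension. A single homogeneous example of a prescribed size can then be stretched to every larger size. This way of obtaining a decision procedure goes back to Ramsey \cite{ramsey}. The proof of Theorem \ref{lin} encodes tilings of the plane in the circuit-hyperplanes of spikes.

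Geelen, Gerards, and Whittle \cite[Conjecture 7.6]{GGW} conjectured that the growth rate function of a linearly dense class is eventually the sum of a linear function and a periodic one. Kapadia \cite{kapadia} proved this for classes of bounded branch-width over a finite field. If the conjecture holds, then, by Theorem \ref{lin}, the constants in it cannot all be computed from the excluded minors. We do not know whether the slope alone can be computed. We also note that Theorem \ref{exp} does not supply the rank from which \eqref{formula} holds, whereas \cite[Theorem 1.3]{GN} does so for the classes that it covers.

\section{Preliminaries}\label{prelim}

We begin with three known theorems. A \textit{$k$-element projection} of a matroid $G$ is a matroid $\widehat{G}/K$, where $K$ is a $k$-element independent set of $\widehat G$ and $\widehat G\ba K=G$. The first theorem is \cite[Theorem 1.2]{GN}.

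\begin{theorem}\label{gn}
Let $\Ex(\cO)$ be base-$q$ exponentially dense. There are integers $k,d\ge0$ such that \eqref{formula} holds. Moreover, if $M\in \Ex(\cO)$ has sufficiently large rank and $\eps(M)=h_\cO(r(M))$, then $\si(M)$ is isomorphic to the simplification of a $k$-element projection of $PG(r(M)+k-1,q)$.
\end{theorem}

The second is due to Graham, Leeb, and Rothschild \cite{GLR}.

\begin{theorem}\label{glr}
Let $q$ be a prime power and let $j$, $m$, and $c$ be positive integers with $j\le m$. If $n$ is sufficiently large, then, for every coloring of the $j$-dimensional subspaces of $GF(q)^n$ with $c$ colors, there is an $m$-dimensional subspace whose $j$-dimensional subspaces all have the same color.
\end{theorem}

A \textit{tile} is a unit square with labeled sides. A \textit{tiling} of a subset of $\Z^2$ by a set $T$ of tiles assigns a member of $T$ to each point of the subset so that horizontally or vertically adjacent tiles have the same label on their common side. The third theorem is due to Berger \cite{berger}.

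\begin{theorem}\label{domino}
No algorithm decides whether a given finite non-empty set of tiles can tile $\Z^2$.
\end{theorem}

Now let $\F=GF(q)$ and let $V$ be a finite-dimensional vector space over $\F$. A \textit{point} of $V$ is a one-dimensional subspace, and $\langle X\rangle$ is the span of a set $X$ of points. A \textit{rank function} on $V$ is an integer-valued function $r$ on the subspaces of $V$ such that, for all subspaces $U$ and $W$,
\begin{enumerate}
\item[(i)] $0\le r(U)\le\dim U$;
\item[(ii)] $r(U)\le r(W)$ if $U\subseteq W$; and
\item[(iii)] $r(U+W)+r(U\cap W)\le r(U)+r(W)$.
\end{enumerate}
These are the rank functions of $q$-matroids \cite{JP}. Giving each set $X$ of points the rank $r(\langle X\rangle)$ defines a matroid $M(r)$ on the points of $V$.

The \textit{nullity} of a subspace $U$ is $\nu(U)=\dim U-r(U)$. The function $\nu$ is increasing and supermodular. We call $U$ \textit{independent} if $\nu(U)=0$, and \textit{dependent} otherwise. By independence augmentation in $M(r)$, every independent subspace of $U$ lies in an independent subspace of $U$ of dimension $r(U)$. A \textit{loop} of $r$ is a dependent point. The \textit{nullity of $r$} is $\nu(V)$, and the \textit{defect} $\df(r)$ is the number of points of $V$ minus $\eps(M(r))$. Thus, if $r$ has nullity $k$, then
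\begin{equation}\label{count}
\eps(M(r))=\frac{q^{r(V)+k}-1}{q-1}-\df(r).
\end{equation}
The closure of a set in a projection of a matroid contains its closure in the original matroid. Hence each projection in Theorem \ref{gn} is $M(r)$ for some rank function $r$ of nullity $k$.

For a subspace $C$ of $V$, define the rank function $r/C$ on $V/C$ by $(r/C)(U/C)=r(U)-r(C)$. The matroid $\si(M(r/C))$ is isomorphic to a minor of $\si(M(r))$. If $C$ is independent and $U\supseteq C$, then $U/C$ has nullity $\nu(U)$ in $r/C$. In particular, $r/C$ then has the same nullity as $r$.

When $V=\F^n$, we regard its members as row vectors and use the standard dot product. The \textit{dual} of $r$ is given by
\[
r^*(W)=\dim W-r(V)+r(W^\perp).
\]
It is a rank function, and $(r^*)^*=r$ (see \cite{JP}). Note that $r^*(V)$ is the nullity of $r$.

\begin{lemma}\label{dual}
Let $r$ be a rank function on $\F^n$, let $P$ be a $j\times n$ matrix of rank $j$, and let $C=\{x\in\F^n: xP^T=0\}$. Then the dual of the rank function $W\mapsto r^*(WP)$ on $\F^j$ is isomorphic to $r/C$.
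\end{lemma}

\begin{proof}
Let $\pi(x)=xP^T$. The rank function $r'$ on $\F^j$ given by $r'(U)=r(\pi^{-1}(U))-r(C)$ is isomorphic to $r/C$. As $\pi^{-1}(W^\perp)=(WP)^\perp$, we have
\[
(r')^*(W)=\dim W-r(\F^n)+r((WP)^\perp)=r^*(WP).\qedhere
\]
\end{proof}

\begin{lemma}\label{span}
If $r$ has nullity $k$, then the minimal dependent subspaces of dimension at most $j$ span a subspace of dimension at most $jk$.
\end{lemma}

\begin{proof}
If a minimal dependent subspace $Z$ is not contained in a subspace $S$, then $S\cap Z$ is independent, so $\nu(S+Z)\ge\nu(S)+1$. Starting from $S=0$, we can therefore enlarge $S$ in this way at most $k$ times.
\end{proof}

\begin{corollary}\label{loops}
Let $r$ be a rank function of nullity $k$ on an $n$-dimensional space. If $r$ has a loop, then $\df(r)\ge q^{n-1}$. Otherwise, $\df(r)\le q^{2k}$.
\end{corollary}

\begin{proof}
If $e$ is a loop, then $\eps(M(r))=\eps(M(r/e))\le(q^{n-1}-1)/(q-1)$, which gives the first bound. If there are no loops, then each parallel pair of $M(r)$ spans a two-dimensional minimal dependent subspace. By Lemma \ref{span}, all such pairs lie in one subspace of dimension at most $2k$.
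\end{proof}

\section{Main Result}\label{main}

In this section, we prove Theorem \ref{exp}. Fix the field $\F=GF(q)$ and a finite set $\cO$ of matroids, and let $s$ be a positive integer such that every member of $\cO$ has at most $s$ elements. For non-negative integers $k$ and $\delta$, a rank function $r$ is \textit{$(k,\delta)$-good} if it has nullity $k$, its defect is at most $\delta$, and $\si(M(r))\in\Ex(\cO)$. The pair $(k,\delta)$ is \textit{feasible} if there are $(k,\delta)$-good rank functions on spaces of arbitrarily large dimension. Our goal is a finite test for feasibility. Throughout, we put
\[
m=2\delta+3k+2s+2+s^2(k+2).
\]

Geelen and Nelson \cite[Section 3]{GN} showed that all but boundedly many points of a loopless projection can be contracted without changing its defect. We need a version of this for all subspaces of one large subspace.

\begin{lemma}\label{safe}
Let $r$ be a rank function on $V$ with nullity $k$ and no loops, where $\dim V\ge3k$. Then $V$ has an independent subspace $C$ of codimension $3k$ such that $\df(r/C')\le\df(r)$ for every subspace $C'$ of $C$.
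\end{lemma}

\begin{proof}
Call a subspace $C$ \textit{safe} if every dependent subspace $U$ with $U\supseteq C$ and $\dim(U/C)\le2$ has the form $C\oplus L$ for some two-dimensional dependent subspace $L$. If $C$ is safe, then it is independent, and so is $C+e$ for every point $e$.

\begin{sublemma}\label{safe1}
There is a safe subspace of codimension $3k$.
\end{sublemma}

The zero subspace is safe because $r$ has no loops. Suppose $C$ is safe and has codimension exceeding $3k$. As $r/C$ has nullity $k$, Lemma \ref{span} gives a point $C^+/C$ of $V/C$ that lies in no minimal dependent subspace of $r/C$ of dimension at most three. It suffices to show that $C^+$ is safe.

Let $U$ be dependent, with $U\supseteq C^+$ and $\dim(U/C^+)\le2$. Then $U/C$ contains a minimal dependent subspace $Z/C$ of $r/C$. As $\dim(U/C)\le 3$, the choice of $C^+$ implies that $C^+\not\subseteq Z$. Hence $\dim(Z/C)\le2$, so $Z=C\oplus L$ for some two-dimensional dependent $L$. Since $C^+\cap Z=C$, the sum $C^++L$ is direct. Comparing dimensions gives $U=C^+\oplus L$. Thus \ref{safe1} holds.

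\begin{sublemma}\label{safe2}
Every subspace $C'$ of a safe subspace $C$ is safe.
\end{sublemma}

Let $U$ be dependent, with $U\supseteq C'$ and $\dim(U/C')\le2$. As $C$ is safe, $U+C=C\oplus L$ for some two-dimensional dependent $L$. This space has an independent subspace of codimension one, so its nullity is at most one. Therefore
\[
\nu(U\cap L)\ge\nu(U)+\nu(L)-\nu(U+L)\ge1.
\]
Since $r$ has no loops, $L\subseteq U$. Hence $U=C'\oplus L$, and \ref{safe2} holds.

It remains to show that $\df(r/C')\le\df(r)$ when $C'$ is safe. Let $G$ and $G'$ be the graphs on the points of $V$ and of $V/C'$ whose edges are the parallel pairs of $M(r)$ and of $M(r/C')$, respectively. Neither matroid has loops, so each defect is the number of edges in a maximal forest of the corresponding graph. As $C'$ is safe, every edge of $G'$ is the image of an edge of $G$. Choose one such preimage for each edge of a maximal forest of $G'$. The chosen edges form a forest in $G$, since a cycle among them would map to a closed trail in the forest of $G'$. The lemma follows.
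\end{proof}

Next we show that a failure to be good is visible in bounded dimension.

\begin{lemma}\label{local}
Let $r$ be a rank function on $V$ that has nullity $k$ but is not $(k,\delta)$-good. Then $V$ has a subspace $D$ of codimension at most $m$ with the following property. If $C$ is a subspace of $D$ having codimension at least $m$ in $V$, then $r/C$ is not $(k,\delta)$-good.
\end{lemma}

\begin{proof}
Regard $\si(M(r))$ as a restriction of $M(r)$. Suppose first that $\df(r)>\delta$. Let $X$ consist of $\delta+1$ points outside $\si(M(r))$ together with the points of $\si(M(r))$ that are parallel to them. Then $|X|\le2\delta+2$ and $|X|-\eps(M(r)|X)>\delta$. Let $D$ be a complement of $\langle X\rangle$ in $V$. If $C\subseteq D$, then the points of $X$ have distinct images in $V/C$, and passing to these images does not increase the rank of any subset of $X$. Hence $\df(r/C)>\delta$.

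We may now assume that $\si(M(r))$ has a minor $N$ isomorphic to a member of $\cO$. Then $N=(M(r)/Y)|X$, where $X$ is a set of at most $s$ points of $\si(M(r))$, and $Y$ is an independent set with $r(V)-|Y|=r(N)\le s$. The subspace $Z=\langle Y\rangle$ is independent and has codimension at most $s+k$. For each one- or two-element subset $X_0$ of $X$, the subspace $\langle X_0\rangle$ is independent. Thus there is a subspace $D(X_0)$ of codimension at most $k+2$ such that $\langle X_0\rangle\oplus D(X_0)$ is independent. Let $D$ be the intersection of $Z$ with all of the subspaces $D(X_0)$. Its codimension is at most $s+k+s^2(k+2)$, which is less than $m$.

Take a subspace $C$ of $D$ with codimension at least $m$ in $V$, and let $M'=M(r/C)$. By the choice of the subspaces $D(X_0)$, the set $X$ maps bijectively to a set $X'$ such that $M'|X'$ is simple. The subspace $Z/C$ is independent in $r/C$ and has dimension at least $m-s-k\ge s+1$. No two of its points are parallel in $M'$, so at most $s$ of them are equal or parallel to members of $X'$. Every proper subspace of $Z/C$ misses at least $q^s$ of its points, and $q^s>s$. Hence the remaining points contain a basis $Y'$ of $Z/C$. Now $M'|(X'\cup Y')$ is simple. Moreover, for $X_1\subseteq X$, the image of $X_1$ has rank $r(\langle X_1\rangle+Z)-r(Z)$ in $M'/Y'$. Thus $(M'/Y')|X'\cong N$, so $\si(M')\notin\Ex(\cO)$.
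\end{proof}

An \textit{echelon matrix} is a matrix in reduced row echelon form having no zero rows; we allow it to have no rows at all. Each subspace of $\F^n$ is the row space of a unique echelon matrix.

Let $A$ and $B$ be echelon matrices for which $AB$ is defined. Each row of $AB$ has its leading one in a pivot column of $B$, and in these columns $AB$ is a copy of $A$. Hence $AB$ is an echelon matrix. It follows, by uniqueness, that the echelon matrices whose row spaces lie in that of $B$ are precisely these products $AB$.

For a $j\times n$ echelon matrix $A$, let $\widehat A$ be the block-diagonal matrix with blocks $I_{3k}$ and $A$. If $\rho$ is a rank function on $\F^{3k}\oplus\F^n$, let $\rho_A$ be the rank function on $\F^{3k}\oplus\F^j$ given by
\[
\rho_A(W)=\rho(W\widehat A\,).
\]
Evidently $(\rho_B)_A=\rho_{AB}$. A rank function $\rho$ on $\F^{3k}\oplus\F^m$ is \textit{homogeneous} if, for each $j\le m$, the function $\rho_A$ is the same for all $j\times m$ echelon matrices $A$.

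\begin{lemma}\label{stretch}
Let $\rho$ be a homogeneous rank function on $\F^{3k}\oplus\F^m$ with $\rho(\F^{3k}\oplus\F^m)=k$. For every $n\ge m$, there is a rank function $\sigma$ on $\F^{3k}\oplus\F^n$ such that $\sigma(\F^{3k}\oplus\F^n)=k$ and $\sigma_B=\rho$ for every $m\times n$ echelon matrix $B$.
\end{lemma}

\begin{proof}
Let $W$ be a subspace of $\F^{3k}\oplus\F^n$ of dimension at most $m$. Its projection to $\F^n$ lies in the row space of some $m\times n$ echelon matrix $B$. Thus $W=W'\widehat B$ for a unique subspace $W'$. Put $\sigma_0(W)=\rho(W')$.

To see that this does not depend on $B$, let $A_0$ be the echelon matrix whose row space is the projection of $W$, and write $W=W_0\widehat A_0$. Then $A_0=AB$ for an echelon matrix $A$ having the same number of rows as $A_0$. Hence $W'=W_0\widehat A$ and $\rho(W')=\rho_A(W_0)$. By homogeneity, this depends only on $W$.

For an arbitrary subspace $W$, define
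\[
\sigma(W)=\max\{\sigma_0(W_1): W_1\subseteq W,\ \dim W_1\le k\}.
\]
Every subspace of $\F^{3k}\oplus\F^m$ contains a subspace of dimension at most $k$ with the same $\rho$-rank. Therefore $\sigma(W'\widehat B)=\rho(W')$ for all $W'$ and $B$. Clearly $\sigma$ is increasing, $0\le\sigma(W)\le\dim W$, and $\sigma(\F^{3k}\oplus\F^n)=k$.

Finally, we check submodularity for subspaces $X$ and $Y$. Choose $I\subseteq X\cap Y$ and $J\subseteq X+Y$, each of dimension at most $k$, with $\sigma(I)=\sigma(X\cap Y)$ and $\sigma(J)=\sigma(X+Y)$. There are subspaces $X_1\subseteq X$ and $Y_1\subseteq Y$, each of dimension at most $k$, with $J\subseteq X_1+Y_1$. Let $X'=X_1+I$ and $Y'=Y_1+I$. As $\dim(X'+Y')\le3k\le m$, the space $X'+Y'$ lies in the row space of some $\widehat B$, and $\sigma$ is submodular there. Hence
\begin{align*}
\sigma(X)+\sigma(Y)&\ge\sigma(X')+\sigma(Y')\\
&\ge\sigma(X'+Y')+\sigma(X'\cap Y')\ge\sigma(J)+\sigma(I),
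\end{align*}
as required.
\end{proof}

\begin{lemma}\label{test}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $(k,\delta)$ is feasible;
\item[(ii)] there is a $(k,\delta)$-good rank function on $\F^{3k}\oplus\F^m$ whose dual is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and take a $(k,\delta)$-good rank function $r$ on a space $V$ of dimension $3k+n$, where $n$ is large. By Corollary \ref{loops}, $r$ has no loops. Let $C$ be given by Lemma \ref{safe}, and identify $V$ with $\F^{3k}\oplus\F^n$ so that $C=0\oplus\F^n$.

Let $\rho=r^*$. For each $j\le m$ and each $j\times n$ echelon matrix $A$, color the row space of $A$ by the function $\rho_A$. The number of colors is bounded in terms of $q$, $k$, and $m$. Applying Theorem \ref{glr} once for each $j$ in $\{1,\ldots,m\}$, we obtain an $m$-dimensional subspace of $\F^n$ in which any two subspaces of equal dimension have the same color. Let $B$ be its echelon matrix. Since $(\rho_B)_A=\rho_{AB}$, the function $\rho_B$ is homogeneous.

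By Lemma \ref{dual}, $(\rho_B)^*$ is isomorphic to $r/C'$, where $C'=\{x: x\widehat B^T=0\}$. As $C'\subseteq C$, the function $r/C'$ has nullity $k$ and defect at most $\delta$. Moreover, $\si(M(r/C'))\in\Ex(\cO)$. Thus (ii) holds.

Now assume that $r_0$ satisfies (ii), and take $n\ge m$. Apply Lemma \ref{stretch} to $r_0^*$ to obtain $\sigma$, and let $r=\sigma^*$. Then $r$ has nullity $k$. Suppose $r$ is not $(k,\delta)$-good, and let $D$ be given by Lemma \ref{local}. The space $D\cap(0\oplus\F^n)$ contains a subspace $C$ whose codimension in $0\oplus\F^n$ is exactly $m$. Then $C=\{x:x\widehat B^T=0\}$ for some $m\times n$ echelon matrix $B$. By Lemma \ref{dual}, $r/C\cong(\sigma_B)^*=r_0$. Thus $r/C$ is $(k,\delta)$-good, contradicting the choice of $D$. We conclude that $r$ is $(k,\delta)$-good. As $n$ was arbitrary, (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
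We first find the base $q$. As $\Ex(\cO)$ omits some simple rank-two matroid, $\cO$ contains a uniform matroid of rank at most two. This matroid is representable over every field with at least $s$ elements. Now $\Ex(\cO)$ contains all $GF(q')$-representable matroids exactly when no member of $\cO$ is $GF(q')$-representable. This holds for $q'=q$ and, since $h_\cO(n)=O(q^n)$, it fails for $q'>q$. Hence $q$ is the largest prime power below $s$ such that no member of $\cO$ is $GF(q)$-representable, and so it can be computed.

There are only finitely many rank functions on $\F^{3k}\oplus\F^m$. Thus, by Lemma \ref{test}, we can decide whether a given pair $(k,\delta)$ is feasible.

Let $k_0$ and $d_0$ be the integers for which \eqref{formula} holds. By Theorem \ref{gn} and \eqref{count}, the pair $(k_0,qd_0)$ is feasible. On the other hand, if $(k,\delta)$ is feasible, then $h_\cO(n)\ge(q^{n+k}-1)/(q-1)-\delta$ for infinitely many $n$. Therefore no pair $(k,\delta)$ with $k>k_0$ is feasible, while $(k_0,\delta)$ is feasible if and only if $\delta\ge qd_0$.

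Suppose $0\le k\le k_0$, and let $r$ be a $(k_0,qd_0)$-good rank function on a space $V$ of large dimension. By Corollary \ref{loops}, $r$ has no loops. Restrict $r$ to a subspace of dimension $r(V)+k$ that contains an independent subspace of dimension $r(V)$. The restriction has nullity $k$ and no loops so, by Corollary \ref{loops} again, it is $(k,q^{2k})$-good. Hence $(k,q^{2k})$ is feasible if and only if $k\le k_0$.

The algorithm tests $(k,q^{2k})$ for $k=0,1,2,\ldots$ until it reaches a pair that is not feasible. This determines $k_0$. It then finds the least $d$ for which $(k_0,qd)$ is feasible, and this is $d_0$.
\end{proof}

\section{The Complexity of the Linear Case}\label{linear}

In this section, we prove Theorem \ref{lin} by a reduction from Theorem \ref{domino}. Let $T$ be a finite non-empty set of tiles. Replace each tile by nine copies, indexed by $\Z_3^2$, and call the index $\varphi(u)$ the \textit{phase} of the copy $u$. Refine the labels on the sides so that the phase must increase by $(1,0)$ from a tile to its right neighbor, and by $(0,1)$ from a tile to its upper neighbor. This does not affect whether $\Z^2$ can be tiled. We may thus assume that $T$ has such a phase function and that $T=\{1,\ldots,p\}$, where $p\ge9$.

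Let $\Delta_\ell=\{(i,j)\in\Z^2: i,j\ge0,\ i+j\le\ell\}$ and let $\Delta=\Delta_1$. By K\"onig's Lemma, $T$ tiles $\Z^2$ if and only if it tiles $\Delta_\ell$ for every $\ell$.

Let $L_1,\ldots,L_\ell$ be three-element sets. A function $c$ on $L_1\times\cdots\times L_\ell$ is \textit{tiled} if there are bijections $\lambda_i:L_i\to\Delta$ and a tiling $\tau$ of $\Delta_\ell$ by $T$ such that
\[
c(x)=\tau\bigl(\lambda_1(x_1)+\cdots+\lambda_\ell(x_\ell)\bigr)\quad\text{for all $x$.}
\]
Any two points of $\Delta_\ell$ are joined within $\Delta_\ell$ by horizontal and vertical steps, so a tiled function satisfies
\begin{equation}\label{phase}
\varphi(c(x))-\varphi(c(y))\equiv\sum_{i=1}^{\ell}\bigl(\lambda_i(x_i)-\lambda_i(y_i)\bigr)\pmod 3.
\end{equation}
A \textit{facet} of $c$ is a function obtained from $c$ by fixing one coordinate. Clearly every facet of a tiled function is tiled.

\begin{lemma}\label{facets}
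If $\ell\ge3$ and every facet of $c$ is tiled, then $c$ is tiled.
\end{lemma}

\begin{proof}
Fix $i$ and take $u,v\in L_i$. Write $x^u$ for the tuple obtained from $x$ by replacing $x_i$ with $u$. If $x$ and $y$ differ in one coordinate other than $i$, then $x^u$, $x^v$, $y^u$, and $y^v$ lie in a common facet. Hence, by \eqref{phase}, the difference $\varphi(c(x^u))-\varphi(c(x^v))$ does not depend on $x$. These differences determine the bijection $\lambda_i$ used by any facet in which coordinate $i$ is free, because no non-zero translation of $\Z_3^2$ preserves $\Delta$. Thus all such facets use the same $\lambda_i$.

Let $\lambda(x)=\sum_i\lambda_i(x_i)$. If $\lambda(x)=\lambda(y)$, then the sequences $(\lambda_i(x_i))$ and $(\lambda_i(y_i))$ are rearrangements of each other. We can therefore pass from $x$ to $y$ by steps that preserve $\lambda$ and change only two coordinates. Each step takes place in a facet, so $c(x)=c(y)$. Hence $c=\tau\circ\lambda$ for some function $\tau$ from $\Delta_\ell$ to $T$.

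Suppose that $z$ and $z+w$ are in $\Delta_\ell$, where $w$ is $(1,0)$ or $(0,1)$. Choose $x$ with $\lambda(x)=z$. Then $\lambda_i(x_i)=(0,0)$ for some $i$, and changing $x_i$ gives a tuple $y$ with $\lambda(y)=z+w$. As $x$ and $y$ lie in a common facet, the tiles $\tau(z)$ and $\tau(z+w)$ match. Thus $\tau$ is a tiling.
\end{proof}

For $n\ge2$, let $L_1,\ldots,L_n$ be disjoint non-empty sets, called \textit{legs}, and let $t$ be a further element, the \textit{tip}. Let $\cC$ be a family of transversals of the legs, any two of which differ in at least two legs. The \textit{spike} determined by these is the rank-$n$ matroid on $L_1\cup\cdots\cup L_n\cup t$ in which a set $X$ that meets exactly $j$ legs has rank
\begin{equation}\label{spike}
\begin{cases}
\min\{j+1,n\}&\text{if $X$ contains $t$ or two elements of one leg;}\\
n-1&\text{if $X\in\cC$;}\\
j&\text{otherwise.}
\end{cases}
\end{equation}
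This is the extended lift matroid \cite{zas} of the biased graph obtained from an $n$-cycle by replacing its edges with the parallel classes $L_1,\ldots,L_n$ and taking $\cC$ as the set of balanced cycles. The members of $\cC$ are circuit-hyperplanes. The freedom to choose them almost arbitrarily is a familiar source of bad behavior for spikes with two-element legs (see, for example, \cite{geelen}).

The following facts about a rank-$n$ spike $S$ are immediate from \eqref{spike}. A line is \textit{long} if it has at least three points.
\begin{enumerate}
\item[(S1)] If $n\ge3$, then $\si(S/t)$ is an $n$-element circuit.
\item[(S2)] If $n\ge3$ and $e\in L_i$, then the elements of $L_i-e$ are parallel to $t$ in $S/e$. Deleting them gives the spike on the other legs with the family $\{X-e: e\in X\in\cC\}$.
\item[(S3)] If $n\ge5$, then every long line of $S$ has the form $L_i\cup t$.
\end{enumerate}

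Consider a spike of rank at least five in which two legs, the \textit{large} ones, have $p$ elements, and all other legs, the \textit{small} ones, have three. Its \textit{counting function} assigns to each transversal $x$ of the small legs the number of members of $\cC$ that contain $x$. By (S3), the tip, the legs, and the counting function are determined by the matroid. We call the spike a \textit{$T$-spike} if its counting function is tiled. A $T$-spike of rank $n$ is simple, and its number of elements is
\[
g(n)=3n+2p-5.
\]

\begin{lemma}\label{exist}
For $n\ge5$, there is a $T$-spike of rank $n$ if and only if $T$ tiles $\Delta_{n-2}$.
\end{lemma}

\begin{proof}
One direction holds by definition. For the other, a tiling of $\Delta_{n-2}$ gives a tiled function $c$ on the product of $n-2$ small legs. Take the large legs to be $\{a_1,\ldots,a_p\}$ and $\{b_1,\ldots,b_p\}$, with subscripts modulo $p$. Let $\cC$ consist of the sets
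\[
x\cup\{a_i,b_{i+c(x)}\},
\]
where $x$ is a transversal of the small legs and $1\le i\le c(x)$. Two of these sets with the same $x$ differ in both large legs. If two of them, arising from $x$ and $y$, agree in both large legs, then $c(x)=c(y)$ and so, by \eqref{phase}, $x$ and $y$ do not differ in exactly one leg. Hence $\cC$ defines a spike, and its counting function is $c$.
\end{proof}

Call a simple matroid $N$ \textit{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] If $r(N)\le5$, then $|E(N)|\le g(5)$, with equality only when $N$ is a $T$-spike.
\item[(A2)] If $r(N)\ge5$, then at most one point lies on more than one long line.
\item[(A3)] If $r(N)\ge5$, then at most two lines have more than four points, and no line has more than $p+1$.
\item[(A4)] If $r(N)\ge5$, then any three distinct lines with at least four points each have a common point, and their union has rank four.
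\end{enumerate}
Let $\cO$ contain one copy of each simple matroid that has at most $2p+11$ elements and is not admissible. Clearly $\cO$ can be computed from $T$.

\begin{lemma}\label{adm}
Every $T$-spike is in $\Ex(\cO)$, and every simple member of $\Ex(\cO)$ is admissible.
\end{lemma}

\begin{proof}
Let $N$ be a simple minor of a $T$-spike. We show that $N$ is admissible, which is clear if $r(N)\le1$. Otherwise, by (S1) and (S2), $N$ is isomorphic to a spanning restriction of either a circuit or a spike $S$ obtained by repeating the operation in (S2). In the first case, $N$ is certainly admissible.

In the second case, if $r(S)\le5$, then $|E(S)|\le g(5)$, with equality only when $r(S)=5$ and both large legs survive. The counting function of $S$ is then obtained from a tiled function by repeatedly taking facets, so $S$ is a $T$-spike. This gives (A1). If $r(S)\ge5$, then (S3) shows that the long lines of $N$ lie in different sets $L_i\cup t$, which gives (A2) and (A3). Of any three lines of $N$ with at least four points each, one is the union of a small leg with $t$. Thus $t\in E(N)$ and all three lines contain $t$. Their union has rank four by \eqref{spike}, so (A4) holds.

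For the second assertion, a simple matroid that violates (A1) has a restriction with at most $g(5)+1=2p+11$ elements that does so too. A violation of (A2), (A3), or (A4) is witnessed by at most $\max\{15,p+2\}$ points. By adding at most five points, we obtain an inadmissible restriction of rank at least five. As $p\ge9$, this also has at most $2p+11$ elements.
\end{proof}

\begin{lemma}\label{extremal}
Let $M$ be a simple member of $\Ex(\cO)$ of rank $n\ge5$. Then $|E(M)|\le g(n)$, with equality only when $M$ is a $T$-spike.
\end{lemma}

\begin{proof}
By Lemma \ref{adm}, $M$ is admissible. We argue by induction on $n$, the case $n=5$ being (A1). Assume that $n\ge6$ and $|E(M)|\ge g(n)$, so $|E(M)|\ge2p+13$.

Call a point \textit{ordinary} if it lies on at most one long line and on no line with more than four points. By (A2) and (A3), at most $2p+3$ points are not ordinary, so at least ten are. If $e$ is ordinary, then $\eps(M/e)\ge|E(M)|-3$, with equality only when $e$ is on a four-point line. By induction, $\eps(M/e)\le g(n-1)=g(n)-3$. We deduce that $|E(M)|=g(n)$ and that, for every ordinary point $e$, there is a four-point line through $e$ and $\si(M/e)$ is a $T$-spike.

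It follows that $M$ has at least three four-point lines. By (A4), some point $t$ is on every line that has at least four points. By (A2), no other point is on two long lines. Hence every point is on a line with at least four points. Removing $t$ from these lines gives a partition $(L_1,\ldots,L_j)$ of $E(M)-t$ into the parallel classes of $M/t$.

\begin{sublemma}\label{isspike}
The matroid $M$ is a spike with tip $t$ and legs $L_1,\ldots,L_j$. Two legs have $p$ elements, and the others have three.
\end{sublemma}

Take any $i$ with $|L_i|=3$, and take $e\in L_i$. Then $e$ is ordinary, and $M/e\ba(L_i-e)$ is simple, so it is a $T$-spike $M_e$. In $M_e$, the sets $L_h\cup t$ with $h\ne i$ have rank two and cover the ground set. By (A4), the union of any two of them has rank three, so they lie in different long lines. By (S3), $t$ is the tip of $M_e$ and the sets $L_h$ with $h\ne i$ are its legs. Thus $j=n$, and the sets $L_1,\ldots,L_n$ have the stated sizes.

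Now $\si(M/t)$ has $n$ elements and rank $n-1$, so it has a unique circuit. By (S1) applied to $M_e$, this circuit contains the element corresponding to $L_h$ for every $h\ne i$. As there is more than one choice for $i$, the matroid $\si(M/t)$ is a circuit.

Consequently, the first line of \eqref{spike} gives the rank of every set to which it applies, since such a set spans $t$. Every partial transversal with fewer than $n$ elements is independent in $M/t$, and hence in $M$. Each transversal therefore has rank $n-1$ or $n$. Let $\cC$ be the family of those of rank $n-1$. If two members of $\cC$ differed in just one leg, then their union would have rank $n-1$, contradicting the first line of \eqref{spike}. Thus \ref{isspike} holds.

By (S2), the facets of the counting function of $M$ are the counting functions of the $T$-spikes $M_e$. Hence, by Lemma \ref{facets}, $M$ is a $T$-spike.
\end{proof}

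\begin{proof}[Proof of Theorem \ref{lin}]
Given $T$, construct $\cO$ as above and let $b=2p-5$. By Lemmas \ref{exist}, \ref{adm}, and \ref{extremal}, we have $h_\cO(n)\le3n+b$ for all $n\ge5$, with equality if and only if $T$ tiles $\Delta_{n-2}$. Thus $h_\cO(n)=3n+b$ for all sufficiently large $n$ if and only if $T$ tiles $\Z^2$. The theorem now follows from Theorem \ref{domino}.
\end{proof}

\end{document}
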